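# Lattice Gas Models of Random Heteropolymers with Bond Disorder: Exact Dynamics at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Glauber dynamics of the infinite dimensional lattice gas model of random heteropolymers with bond disorder, a problem left open by Chakravorty, van Mourik and Coolen. The distribution of the coupling matrices found at individual sites obeys a closed deterministic law. For bounded couplings we prove that the error of this law in a system of $N$ monomers is of the optimal order $N^{-1/2}$, uniformly in time and at every positive temperature. All solutions relax exponentially to equilibrium, and no estimate depends on the number of monomer species. For unbounded couplings, such as Gaussian ones, we obtain the same error on finite time intervals. We also determine the high density phase diagram exactly, and find that the two transitions previously obtained numerically merge into one.

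## 1 Introduction

Infinite dimensional models of heteropolymers give up the chain constraint, and in return allow quenched disorder to be studied without approximation. The lattice gas models of van Mourik [1] come in two kinds. With site disorder, the energy of a contact is a function of the species of the two monomers. With bond disorder, every pair of monomers has its own random energy. The statics of both kinds was solved in [1]. Chakravorty, van Mourik and Coolen [2] then derived closed macroscopic laws for the dynamics, for site disorder with finitely many species, in the limit $N\to\infty$ at fixed time. They left bond disorder open, and expected it to require path integrals. The difficulty is that the configuration becomes correlated with the frozen couplings.

Later work has settled neighbouring problems. For identical particles the macroscopic laws are those of exchange-driven growth. These have been derived rigorously on finite time intervals [3], recently also for heterogeneous graphs of sites [4]. Their convergence to equilibrium is studied in [5,6], and entropy methods give exponential rates for fixed finite reaction networks [7]. Exponential stability of a mean field equation is known to give error bounds which are uniform in time [8,9,10]. None of these results covers random couplings between the moving particles. Stability, moreover, has to be established model by model, and here the space of local states is infinite.

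The present paper goes beyond this work in three ways. Firstly, we obtain closed laws for arbitrary combinations of bond and site disorder. Secondly, for bounded couplings we prove that these laws are exponentially stable at every positive temperature. It follows that they describe the microscopic system at all times with the optimal error, and that no initial configuration is macroscopically metastable, not even one chosen with knowledge of the couplings. Thirdly, we determine analytically the high density phase diagram computed numerically in [2].

Several tools are borrowed. Local coupling matrices are the static order parameters of [1]. The comparison of a particle system with a deterministic flow follows [8,9,11], and the splitting of the linearised flow is in the spirit of [12]. Concentration of dense disorder is used for diffusions on random graphs in [13]. The new steps are the stability estimates of Sections 4 and 5, and the bound of Section 6 on how strongly the configuration can depend on the couplings.

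## 2 Microscopic Rules of the Model

There are $N$ monomers and $R=\alpha N$ sites, and monomer $i$ is at site $r_i$. The number $n_x$ of monomers at site $x$ may not exceed $n_c$. We abbreviate $k=n_c\ge2$ and $\rho=1/\alpha$, and assume that some solvent is present, i.e. $\rho<k$. The energy is

$$H(\mathbf r)=\sum_{i<j}\lambda_{ij}\,\delta_{r_i,r_j}.\tag{1}$$

As in [2], monomer $i$ moves to a site $y\neq r_i$ with $n_y<k$ at rate

$$R^{-1}W(\beta\Delta H),\qquad W(u)=(1+e^u)^{-1}.\tag{2}$$

Each monomer has a species $\xi_i$. We write $Rp(\xi)$ for the number of monomers of species $\xi$, and keep only species which occur, so that $p(\xi)>0$ and $\sum_\xi p(\xi)=\rho$. The couplings $\lambda_{ij}$, $i<j$, are independent, with a law $P_{\xi_i\xi_j}$ which depends symmetrically on the two species. This includes:

- the bond disorder of [1], where there is one species;
- the site disorder of [2], where each $P_{\xi\xi'}$ is a point mass;
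- any prescribed coupling matrix, where each monomer is its own species.

Unless stated otherwise we assume $|\lambda_{ij}|\le J$. The symbols $C$ and $\gamma$ denote large and small positive constants, which may change from line to line. They depend only on $k$, $\alpha$ and $\beta J$. In particular they do not depend on $N$, on time, on the number of species, or on the initial state.

## 3 Dynamics: Closed Macroscopic Laws for Bond Disorder

A *local state* $S$ is a list of $|S|\le k$ monomer species together with their mutual couplings, modulo relabelling. Its energy $E(S)$ is the sum of these couplings. If $S_x(t)$ is the state of site $x$, our order parameter is the measure

$$X_t=\frac1R\sum_x\delta_{S_x(t)}.\tag{3}$$

We write $\zeta(f)=\int f\,d\zeta$, and $\|\zeta\|$ for the total variation norm. A function of the form $A(S)=A_0+\sum_{i\in S}A_1(\xi_i)$ is called *additive*. Let $\mathcal N$ be the space of signed measures which vanish on all additive functions. Let $\mathcal P$ be the set of probability measures under which the mean number of monomers of species $\xi$ is $p(\xi)$, for each $\xi$. Then $X_t\in\mathcal P$, and differences of elements of $\mathcal P$ lie in $\mathcal N$.

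Let $S-i$ be the state $S$ without monomer $i$. Let $T+\xi$ be the state $T$ with an extra monomer of species $\xi$, whose couplings to the members of $T$ are *drawn afresh*. With $\langle\cdots\rangle$ the average over these new couplings, define

$$Q(c,c')(f)=\int\! c(dS)\!\int_{|T|<k}\!\!c'(dT)\sum_{i\in S}\Big\langle W(\beta\Delta E)\big[f(S-i)+f(T+\xi_i)-f(S)-f(T)\big]\Big\rangle,\tag{4}$$

where $\Delta E$ is the square bracket evaluated for $f=E$. The macroscopic law is

$$\frac{d}{dt}c_t=Q(c_t,c_t).\tag{5}$$

The bilinear map $Q$ takes values in $\mathcal N$, and $\|Q(c,c')\|\le4k\|c\|\|c'\|$. Its loss terms are bounded multiples of $c_t$, so positivity is preserved. Picard iteration therefore defines a global flow $\Phi_t$ on $\mathcal P$, with Lipschitz constant at most $e^{8kt}$.

For site disorder, (5) is the equation of [2]. For pure bond disorder with law $P$ and $k=2$, let $c^0$ and $c^1$ be the fractions of sites with no monomer and one monomer. The measure $c^2(d\lambda)$ of pairs with coupling $\lambda$ then obeys

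$$\begin{aligned}\frac{d}{dt}c^2(d\lambda)={}&P(d\lambda)\,c^1\Big[c^1W(\beta\lambda)+2\!\int\! c^2(d\lambda')W(\beta(\lambda-\lambda'))\Big]\\&-2c^2(d\lambda)\Big[c^0W(-\beta\lambda)+c^1\!\int\! P(d\lambda')W(\beta(\lambda'-\lambda))\Big],\end{aligned}$$

with $c^0$ and $c^1$ fixed by the two conservation laws.

We also need a reference measure $m=\sum_{n\le k}m_n$. Here $m_0=\delta_\emptyset$, and $m_n$ gives $n$ monomers the weight $p(\xi_1)\cdots p(\xi_n)/n!$ and independent couplings. Its symmetry gives, for any $g\ge0$,

$$\int m(dS)\sum_{i\in S}g(S-i,S)=\int_{|T|<k}m(dT)\sum_\xi p(\xi)\,\langle g(T,T+\xi)\rangle.\tag{6}$$

In the following statements $f$ is any measurable function with $|f|\le1$.

**Theorem 1.** *Fix an initial configuration independently of the couplings, and let $c_t=\Phi_t(\mathbb EX_0)$.*

*(a) For all $N$, $t\ge0$ and $u>0$, with the probability taken over couplings and dynamics,*

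$$\mathbb P\big(|X_t(f)-c_t(f)|\ge u\big)\le Ce^{-\gamma Nu^2}.\tag{7}$$

*(b) For arbitrary, possibly unbounded, coupling laws, (7) holds for $t\le t_{\max}$, with constants which depend only on $k$, $\alpha$ and $t_{\max}$.*

*(c) The order $N^{-1/2}$ in (a) is optimal. If $f$ is the indicator of the empty state, then $\mathbb E[X_t(f)-c_t(f)]^2\ge\gamma/N$ for all $t\ge2$ and $N\ge C$.*

**Theorem 2.** *The set $\mathcal P$ contains exactly one measure of the form*

$$\nu(dS)=Z^{-1}e^{-\beta E(S)}\prod_{i\in S}z(\xi_i)\;m(dS),\qquad z>0,\tag{8}$$

*and $\|\Phi_tc-\nu\|\le Ce^{-\gamma t}$ for all $c\in\mathcal P$ and $t\ge0$.*

**Theorem 3.** *Fix $f$ and $N\ge2$. Outside a set of couplings of probability at most $e^{-N}$, the following holds simultaneously for all initial configurations, all $t\ge0$ and all $u>0$:*

$$\mathbb P\Big(|X_t(f)-(\Phi_tX_0)(f)|\ge u+C\sqrt{N^{-1}\log N}\ \Big|\ \{\lambda_{ij}\}\Big)\le Ce^{-\gamma Nu^2}.$$

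The measure (8) is the static solution of [1], which for bond disorder is the annealed one. By Theorems 2 and 3, macroscopic observables approach it from every configuration on a time scale independent of $N$.

## 4 Dynamics: The Approach to Equilibrium

To prove Theorem 2 we show that (5) quickly produces a density with respect to $m$ which is bounded above and below, and then use the free energy. Every acceptance probability is at least $w=W(2k\beta J)$. Any $c\in\mathcal P$ gives weight at least $1-\rho/k$ to states which are not full. Hence each monomer leaves its site at a rate of at least $a=w(1-\rho/k)$.

For a measure $\mu$ on states which are not full, put $\mu^+=\int\mu(dS)\sum_\xi p(\xi)\langle\delta_{S+\xi}\rangle$. By (6), $m_{n-1}^+=nm_n$. Consider the measure of $n$-element sub-states,

$$M_n(t)=\int c_t(dS)\sum_{B\subset S,\,|B|=n}\delta_B .$$

A sub-state disappears when one of its members leaves, and appears when a monomer joins a smaller sub-state. Since $W\le1$, equation (5) gives the inequality of measures

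$$\dot M_n\le-anM_n+M_{n-1}^+,\qquad M_1=m_1.\tag{9}$$

Integration and induction on $n$ show that $M_n(t)$ is bounded by $Cm_n$ plus a measure of mass at most $Ce^{-at}$. If $c_0\le Cm$, then $M_n(0)\le Cm_n$ and the second term can be omitted. The restriction $c^n_t$ of $c_t$ to $n$-monomer states is at most $M_n(t)$. Therefore

$$\|(c_t-Cm)_+\|\le Ce^{-at},\qquad\text{and}\qquad c_0\le Cm\ \Rightarrow\ c_t\le C'm\ \text{ for all }t.\tag{10}$$

For a lower bound, note that every state is destroyed at a rate of at most $2k$. Thus

$$\frac{d}{dt}\|c^n_t\|\ge-2k\|c^n_t\|+a\|c^{n+1}_t\|,\qquad \dot c^n_t\ge-2kc^n_t+w\,(c^{n-1}_t)^+.$$

At any time some $\|c^n_t\|$ is at least $1/(k+1)$. Iterating the first inequality downwards gives $c_t(\emptyset)\ge\gamma$ for $t\ge\frac12$. Iterating the second upwards then gives

$$c_t\ge\gamma m\quad(t\ge1),\qquad\text{while always}\quad c_t\ge e^{-2kt}c_0.\tag{11}$$

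Let $\hat m=e^{-\beta E}m$, and let $\mathcal K(L)$ consist of those $c=h\hat m\in\mathcal P$ with $L^{-1}\le h\le L$. To remove the remainder in (10) we break states into single monomers, by means of

$$\zeta_S=\delta_S-\sum_{i\in S}\delta_{\{\xi_i\}}+(|S|-1)\delta_\emptyset\ \in\mathcal N.\tag{12}$$

Put $\sigma=(c_t-Cm)_+$ and $\tilde c=c_t-\int\zeta_S\,\sigma(dS)$. This measure is $\min(c_t,Cm)$, plus single monomers of total measure at most $m_1$, plus a multiple of $\delta_\emptyset$ of size at most $k\|\sigma\|$. Hence there are constants $t_0$ and $L_0$ such that

$$\tilde c\in\mathcal K(L_0),\qquad\|\tilde c-c_t\|\le Ce^{-at}\qquad(t\ge t_0).\tag{13}$$

By (10) and (11), solutions which start in $\mathcal K(L_0)$ remain in a fixed set $\mathcal K(L_1)$.

We next rewrite (4) symmetrically. Let $\omega$ be the measure on quadruples $(S,S',T,T')$ in which $|S|,|T|<k$, the triple $(S,T,\xi)$ has weight $m(dS)m(dT)p(\xi)$, and $S'=S+\xi$ and $T'=T+\xi$ have independent new couplings. Put

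$$\nabla f=f(S)+f(T')-f(S')-f(T),\qquad\kappa=\big[e^{\beta E(S')+\beta E(T)}+e^{\beta E(S)+\beta E(T')}\big]^{-1}.$$

Note that $\gamma\le\kappa\le C$. For $c=h\hat m$, use (6) and then exchange $(S,S')$ with $(T,T')$. This gives

$$Q(c,c)(f)=-\frac12\int\kappa\,[h(S)h(T')-h(S')h(T)]\,\nabla f\,d\omega.\tag{14}$$

The gradient $\nabla$ vanishes on additive functions, and it controls the distance to them:

$$\inf_{A\ \rm additive}\int(f-A)^2dm\le C\int(\nabla f)^2d\omega.\tag{15}$$

To see this, choose $A$ such that $g=f-A$ vanishes on states with at most one monomer. On the part of $\omega$ where $T=\emptyset$ we have $\nabla f=g(S)-g(S')$. So by (6),

$$(n+1)\int g^2dm_{n+1}\le2\rho\int g^2dm_n+2\int(\nabla f)^2d\omega,$$

and (15) follows by induction on $n$.

On $\mathcal K(L_1)$, a closed bounded convex subset of $L^2(\hat m)$, the free energy $F(h)=\int h\log h\,d\hat m$ is bounded, continuous and strongly convex. It therefore has a unique minimiser $\nu=h_*\hat m$, and $F(h)-F(h_*)\ge\gamma\|h-h_*\|_2^2$. Along a solution in $\mathcal K(L_1)$, equations (14) and (15) give

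$$-\dot F\ge\gamma\int(\nabla\log h)^2d\omega\ge\gamma\inf_A\|\log h-A\|_2^2.$$

On the other hand, $(h-h_*)\hat m\in\mathcal N$. Strong convexity therefore gives, for every additive $A$,

$$F(h)-F(h_*)\le\int(h-h_*)(\log h-A)\,d\hat m-\gamma\|h-h_*\|_2^2\le C\|\log h-A\|_2^2.$$

Thus $F(h)-F(h_*)$ decays exponentially, and $\|\Phi_s\tilde c-\nu\|\le Ce^{-\gamma s}$ for all $\tilde c\in\mathcal K(L_0)$. For arbitrary $c\in\mathcal P$, (13) now yields

$$\|\Phi_{t+s}c-\nu\|\le Ce^{8ks-at}+Ce^{-\gamma s}.$$

The choice $s=at/16k$ proves exponential convergence.

As the limit of a solution, $\nu$ is stationary. Taking $f=\log h_*$ in (14) and using (15) shows that $\log h_*$ is additive, which is (8). Conversely, by (14) any element of $\mathcal P$ of the form (8) is stationary, and so equals $\nu$. This proves Theorem 2, and also shows that $\gamma m\le\nu\le Cm$.

## 5 Dynamics: Decay of Perturbations

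A microscopic move changes $X_t$ by point masses, which may be singular with respect to $\nu$. We therefore need stability in total variation, and not only in $L^2(\nu)$. Let $\Lambda_c\zeta=Q(c,\zeta)+Q(\zeta,c)$ and $U_t=\exp(t\Lambda_\nu)$. We claim that

$$\|U_t\zeta\|\le Ce^{-\gamma t}\|\zeta\|\qquad(\zeta\in\mathcal N).\tag{16}$$

All our linear operators are given by bounded kernels, so they commute with integrals of measures. Any $\zeta\in\mathcal N$ equals $\int\zeta_S\,\zeta(dS)$, so it suffices to treat the measures (12).

Perturbations with a density are easily dealt with. Linearising (14) gives

$$\Lambda_\nu(g\nu)(f)=-\frac12\int\kappa\,h_*(S')h_*(T)\,\nabla g\,\nabla f\,d\omega.$$

Thus $\Lambda_\nu$ acts on densities as a bounded, self-adjoint, non-positive operator in $L^2(\nu)$. By (15) its kernel consists of the additive functions, and it has a spectral gap of at least $\gamma$. If $\Pi$ is the orthogonal projection onto this kernel, then

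$$\|U_t(g\nu)-(\Pi g)\nu\|\le e^{-\gamma t}\|g\|_{L^2(\nu)}.\tag{17}$$

To treat a point mass $\delta_S$ we mark the monomers of $S$ and follow them. For any state $V$, the measure $\Lambda_\nu\delta_V$ is made up of two types of event, each with a partner $T$ drawn from $\nu$. Either a monomer of $V$ moves to $T$, or a monomer of $T$ moves to $V$. An event contributes its rate times the point masses at its two products, minus $\delta_V+\delta_T$.

Define a Markov process whose state is a family of at most $k$ local states, each containing a marked monomer. Each member $V$ independently undergoes the above events, and is replaced by those products which contain a mark. The other products are discarded. Let $Y_t$ be the expectation of $\sum_V\delta_V$, with the marks forgotten. Then

$$\dot Y_t=\Lambda_\nu Y_t-b_t,\qquad\text{so}\qquad U_tY_0=Y_t+\int_0^tU_{t-s}b_s\,ds.\tag{18}$$

Here $b_t$ is the expected sum, over members and events, of the rate times (the point masses at discarded products, minus $\delta_T$).

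If initially all monomers are marked, then $|b_t|\le C\nu$. To prove this, let $M_n$ now be the expected measure of $n$-element sub-states consisting of unmarked monomers. Then $M_0\le k\delta_\emptyset$, and $M_n(0)=0$ for $n\ge1$. As in (9),

$$\dot M_n\le-anM_n+M_{n-1}^++Cm_n,$$

where the last term accounts for a marked monomer entering a state drawn from $\nu\le Cm$. By induction, $M_n\le Cm_n$ at all times. A discarded product is of one of three kinds:

- $T$ with one monomer removed;
- $T$ with an unmarked monomer of $V$ added;
- the unmarked remainder of $V$, after its last marked monomer has left.

By (6) and the bounds on $M_n$, each kind contributes at most $Cm$. So do the terms $\delta_T$, and the bound on $b_t$ follows.

We now compare two families with the same marked monomers. The first starts from the single state $S$. The second, with associated measures $Y'_t$ and $b'_t$, starts with each of these monomers alone. From any family, this all-alone family is reached after one time unit with probability at least $\gamma$. Indeed, it suffices that each marked monomer in turn moves to an empty partner, which occurs at rate at least $w\nu(\emptyset)$, and that nothing else happens, the total rate being at most $2k^2$. By Doeblin's coupling the laws of the two families approach each other exponentially, and

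$$\|Y_t-Y'_t\|+\|b_t-b'_t\|\le Ce^{-\gamma t}.$$

Write $b_t-b_t'=g_t\nu$. Since $|g_t|\le C$, we also have $\|g_t\|_{L^2(\nu)}\le Ce^{-\gamma t}$. By (18),

$$U_t\zeta_S=Y_t-Y'_t+\int_0^tU_{t-s}(g_s\nu)\,ds+(|S|-1)U_t\delta_\emptyset.$$

The measure $\delta_\emptyset$ has a density bounded by $C$. Hence (17) shows that $U_t\zeta_S$ lies within $Ce^{-\gamma t}$ of a limit $A\nu$, with $A$ additive. But $\mathcal N$ is closed and invariant, so $A\nu\in\mathcal N$. This gives $\nu(A^2)=0$, and proves (16).

Finally we leave equilibrium. Suppose that $\|\bar c_t-\nu\|\le Ce^{-\gamma t}$ and $\dot\zeta_t=\Lambda_{\bar c_t}\zeta_t$, with $\zeta_t\in\mathcal N$. The operator $\Lambda_{\bar c_t}-\Lambda_\nu$ maps into $\mathcal N$, and its norm is integrable in time. Duhamel's formula, (16) and Gronwall's inequality then give

$$\|\zeta_t\|\le Ce^{-\gamma(t-s)}\|\zeta_s\|\qquad(t\ge s).$$

By Theorem 2 this applies to the linearisation $U^c_t$ of the flow along $\Phi_tc$. It also applies to the difference $e_t=\Phi_tc'-\Phi_tc$, which obeys

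$$\dot e_t=\Lambda_{(\Phi_tc+\Phi_tc')/2}\,e_t=\Lambda_{\Phi_tc}\,e_t+Q(e_t,e_t).$$

The first form gives $\|e_t\|\le Ce^{-\gamma t}\|e_0\|$. Inserting this into Duhamel's formula for the second form, we obtain for $c,c'\in\mathcal P$ and $\zeta\in\mathcal N$

$$\|U^c_t\zeta\|\le\theta(t)\|\zeta\|,\qquad\|\Phi_tc'-\Phi_tc-U^c_t(c'-c)\|\le\theta(t)\|c'-c\|^2,\tag{19}$$

with $\theta(t)=Ce^{-\gamma t}$. For unbounded couplings, Gronwall's inequality alone gives (19) with $\theta(t)=Ce^{Ct}$, where $C$ depends only on $k$.

## 6 Dynamics: Derivation of the Laws from the Master Equation

We use two standard inequalities [14]. A function of $n$ independent variables, which changes by at most $d$ when one variable is changed, deviates from its mean by $u$ or more with probability at most $2e^{-2u^2/nd^2}$ (McDiarmid). For a martingale with $n$ increments bounded by $d$, the corresponding bound is $2e^{-u^2/2nd^2}$ (Azuma). We may assume that $N$ is large and $u\le2$, since otherwise our claims hold upon adjusting $C$.

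Fix $t$ and $f$, and put $\Psi_s(c)=(\Phi_{t-s}c)(f)$ and $\ell_{\tau,c}(\zeta)=(U^c_\tau\zeta)(f)$. Then

$$\partial_s\Psi_s(c)=-\ell_{t-s,c}(Q(c,c)).\tag{20}$$

In a configuration $\mathbf r$ with order parameter $X$, moving monomer $i$ to site $y$ changes $X$ by $\eta_{iy}/R$, where $\eta_{iy}\in\mathcal N$ and $\|\eta_{iy}\|\le4$. The total jump rate is at most $N$. By (19), the generator of (2) applied to $\Psi_s(X)$ equals $G_{t-s}(\mathbf r)+O(\theta(t-s)/N)$, where

$$G_\tau(\mathbf r)=\frac1{R^2}\sum_i\ \sum_{y\ne r_i,\ n_y<k}W(\beta\Delta H)\,\ell_{\tau,X}(\eta_{iy}).$$

For a *fixed* $\mathbf r$, the measure $X$ depends only on couplings within sites. Averaging $G_\tau(\mathbf r)$ over the couplings between different sites gives $\ell_{\tau,X}(Q(X,X))$, apart from the missing terms $y=r_i$, which contribute $O(\theta(\tau)/N)$. Let $\Delta_\tau(\mathbf r)$ be the difference between $G_\tau(\mathbf r)$ and this average. Using (20), Dynkin's formula at fixed couplings becomes

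$$X_t(f)-c_t(f)=[\Psi_0(X_0)-\Psi_0(c_0)]+\mathcal M_t+\int_0^t\Delta_{t-s}(\mathbf r(s))\,ds+O(N^{-1}),\tag{21}$$

where $(\mathcal M_s)_{s\le t}$ is a martingale starting at zero. We show that each of the first three terms obeys a bound of the form (7).

The initial states $S_x(0)$ are independent, with laws $\mu_x$, and $c_0=R^{-1}\sum_x\mu_x$. Replace $\mu_x$ by $\delta_{S_x(0)}$, one site at a time. The species at $x$ are fixed, so we remain in $\mathcal P$. By (19), each replacement changes $\Psi_0$ by a martingale increment of size at most $C/N$, plus $O(N^{-2})$. Azuma's inequality bounds the first term.

The martingale $\mathcal M$ has jumps of size at most $C\theta(t-s)/N$, which occur at total rate at most $N$. As $\theta$ is bounded and square integrable, the associated exponential martingale gives $\mathbb Ee^{v\mathcal M_t}\le e^{Cv^2/N}$ for $|v|\le N$. Hence

$$\mathbb P(|\mathcal M_t|\ge u)\le2e^{-\gamma Nu^2}.\tag{22}$$

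This holds for every realisation of the couplings and every initial configuration.

The third term contains the effect of quenching. For fixed $\mathbf r$, each of the at most $N^2/2$ couplings between different sites enters at most two terms of $G_\tau$. Each term is at most $4\theta(\tau)/R^2$ in size. McDiarmid's inequality, conditionally on the couplings within sites, gives

$$\mathbb P\big(|\Delta_\tau(\mathbf r)|\ge\theta(\tau)u\big)\le2e^{-\gamma N^2u^2}.\tag{23}$$

The actual configuration $\mathbf r(s)$ is correlated with the couplings, and a union bound over all $R^N$ configurations would lose a logarithm. We avoid this loss as follows.

Fix the couplings and a configuration $\mathbf r$, and let $D(\mathbf r)=\{i:r_i\ne r_i(0)\}$. For $B\subset D(\mathbf r)$, let $\pi_B(s)$ be the probability that $r_i(s)=r_i$ for all $i\in B$. Every monomer leaves its site at a rate of at least $w(1-\rho/k-1/R)\ge a/2$, and enters any given site at a rate of at most $1/R$. Therefore

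$$\dot\pi_B\le-\frac a2|B|\,\pi_B+\frac1R\sum_{i\in B}\pi_{B\setminus\{i\}},\tag{24}$$

with $\pi_\emptyset=1$, and $\pi_B(0)=0$ for $B\neq\emptyset$. Induction on $|B|$ gives $\pi_B(s)\le(2/aR)^{|B|}$. Thus, for all times and all couplings,

$$\mathbb P\big(\mathbf r(s)=\mathbf r\mid\{\lambda_{ij}\}\big)\le(2/aR)^{|D(\mathbf r)|}.\tag{25}$$

The right-hand side does not involve the couplings, and its sum over $\mathbf r$ is at most $(1+2/a)^N$. Combining (23) with (25), and using $\min(1,x)\le x^{1/N}$, we find

$$\mathbb P\big(|\Delta_\tau(\mathbf r(s))|\ge\theta(\tau)u\big)\le\min\big(1,\,C^Ne^{-\gamma N^2u^2}\big)\le Ce^{-\gamma Nu^2}.\tag{26}$$

It follows that $\mathbb E\exp[\gamma N\Delta_\tau(\mathbf r(s))^2/\theta(\tau)^2]\le C$. Since $\theta$ is integrable, Jensen's inequality with weight proportional to $\theta(t-s)\,ds$ gives the same exponential moment for the integral in (21). This proves Theorem 1(a).

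For part (b), use $\theta(\tau)=Ce^{C\tau}$ and drop the loss term in (24). Then $\pi_B(s)\le(s/R)^{|B|}$, the sum over configurations is at most $(1+s)^N$, and the rest of the argument is unchanged.

For part (c), apply Dynkin's formula on $[t-\tau,t]$, with $\tau\le1$ small. Consider moves from a doubly occupied site to an empty one. By (11) and part (a), their expected total rate is at least $\gamma N$. Each changes $\Psi_s$ by $(-1+O(\tau))/R$. Hence $\mathbb E(\mathcal M_t-\mathcal M_{t-\tau})^2\ge\gamma\tau/N$. This increment is orthogonal to $\Psi_{t-\tau}(X_{t-\tau})-c_t(f)$. By (26), the remaining terms have root mean square at most $C\tau/\sqrt N$. The root mean square error is thus at least $(\sqrt{\gamma\tau}-C\tau)/\sqrt N$, and a small fixed $\tau$ proves the claim.

For Theorem 3, take $c_0=X_0$ in (21), so that the first term vanishes. Whatever the initial configuration and the time, the integral is bounded by

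$$\bar\Delta=\int_0^\infty\max_{\mathbf r}|\Delta_\tau(\mathbf r)|\,d\tau,$$

which depends only on the couplings. Summing over configurations in (23) and applying Jensen's inequality gives $\mathbb Ee^{\gamma N^2\bar\Delta^2}\le CR^N$. So $\bar\Delta\le C\sqrt{N^{-1}\log N}$ with probability at least $1-e^{-N}$, and (22) completes the proof.

## 7 The Transition to Compact States

We finally let $k\to\infty$ at fixed $\alpha$ in the equilibrium state (8), for a single species with coupling law $P$. (Condensation on many saturated sites also occurs in zero-range processes [15].) With $\Gamma=\log\int P(d\lambda)e^{-\beta\lambda}$, the fraction of sites with $n$ monomers is proportional to

$$q_n=\frac{z^n}{n!}\,e^{\Gamma n(n-1)/2}.$$

Here $z$ has been rescaled, and is fixed by requiring mean occupation $1/\alpha$. The fraction of monomers in full sites is $f_k=\alpha kq_k/\sum_nq_n$. Put

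$$v_k=\tfrac12\Gamma(k-1)-k^{-1}\log k!,\qquad\text{so that}\qquad q_k=(ze^{v_k})^k.$$

**Theorem 4.** *If $v_k\to v\in[-\infty,\infty]$, then $f_k\to\max(0,\,1-\alpha e^{-v})$.*

First let $v$ be finite, so that $\Gamma\to0$ and $e^{\Gamma k/2}$ is of order $k$. Let $z$ range over a compact subset of $(0,\infty)$, on which, together with $v$, the constants below may depend. For $n\ge2k/3$,

$$q_{n+1}/q_n=ze^{\Gamma n}/(n+1)\ge\gamma k^{1/3},$$

so these terms are dominated by $q_k$. For $1\le n\le2k/3$ we have $q_n\le(Ck^{n/k}/n)^n$. The function $k^{n/k}/n$ is log-convex in $n$, so on any interval it is largest at an end point. Hence there is a fixed $n_0$ such that $q_n\le2^{-n}$ for $n_0\le n\le2k/3$ and large $k$. By dominated convergence, uniformly in $z$,

$$\sum_nq_n=e^z+(1+o(1))q_k+o(1),\qquad\sum_nnq_n=ze^z+(1+o(1))kq_k+o(1).$$

The mean occupation therefore tends to $z$ if $z<e^{-v}$, and diverges if $z>e^{-v}$. As it increases with $z$, the fugacity converges to $z_*=\min(1/\alpha,e^{-v})$. Since $f_k\le1$, we have $q_k\to0$. The density constraint then reads $1=\alpha z_*+f_k+o(1)$, as claimed.

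The cases $v=\pm\infty$ follow by comparison with finite $v$, because $f_k$ increases with $\Gamma$. To see this, compare the occupation distributions at two values $\Gamma'>\Gamma$. Their ratio is the exponential of a strictly convex quadratic in $n$. They have equal mass and equal mean, so their difference changes sign at least twice. Its sign pattern must be $+,-,+$, and so it is positive at $n=k$.

For the hydrophobic model of [2] one has $\Gamma=\tilde\beta\,k^{-2}\log k!$, with $\tilde\beta$ the rescaled inverse temperature. For bounded $\tilde\beta$ this gives

$$v_k=(\tfrac12\tilde\beta-1)(\log k-1)+o(1).$$

At every $\alpha$ the system is therefore swollen for $\tilde\beta<2$ and fully compact for $\tilde\beta>2$. Partial compactification survives only in the window $\tilde\beta=2+O(1/\log k)$. At $\tilde\beta=2$ the limit is $\max(0,1-\alpha)$, in agreement with the special solution in [2]. The separation of the two transition lines computed there is a finite $n_c$ effect.

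## 8 Discussion

We have shown that the dynamics of the bond-disordered lattice gas closes on the distribution of local coupling matrices, without memory kernels. The reason is visible in (23) and (25). There are of order $N^2$ couplings, whereas the dependence of the configuration on them costs only a factor $C^N$, however long the system has evolved. For bounded couplings the closed laws hold uniformly in time with optimal accuracy, and macroscopic observables show no glassy relaxation at any positive temperature. Our constants deteriorate as $n_c$ grows, so this is consistent with the long plateaus seen in [2] at $n_c=100$.

Exponential relaxation does require a condition on the couplings. Consider Gaussian bond disorder at $\beta>0$, with $c_0=\mathbb EX_0$, and let constants depend on $\beta$ and $P$. Dropping the loss term in (9) gives $c^2_t\le C(1+t)m_2$. The state (8), however, gives weight at least $\gamma e^{\beta L}P(\lambda<-L)$ to pairs with coupling below $-L$. Taking $e^{\beta L}$ to be a large multiple of $t$ yields $\|c_t-\nu\|\ge\exp(-C\log^2t)$ for large $t$. For such disorder we have proved the closed laws only on finite time intervals. A natural next step would be to decide whether they remain accurate at all times despite this slower relaxation.
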